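\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\done}{\hfill$\Box$}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Linearized Trinomials That Split Completely over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sparse linearized polynomials with many roots are needed in coding theory and cryptography. A basic problem is to decide for which $n$ some trinomial $x^{q^d}-bx^q-ax$ with $b\neq0$ has $q^d$ roots in $\F_{q^n}$. McGuire and Mueller solved it for $n\le d^2-d+1$. We solve it for every $q$, every $d$ and every $n$ coprime to $d(d-1)$, and hence for every prime $n$. The answer depends only on the characteristic $p$: we need $n>d(d-1)$, and each addition in an explicit list must have a carry in base $p$. Without the coprimality assumption, we solve the problem for all $n\le d^2$, which is the range of quasi-subfield polynomials. There we find three series and exactly four sporadic pairs, $(d,n)=(4,14)$, $(7,45)$, $(16,252)$ and $(73,5265)$.
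\end{abstract}

\section{Introduction}

Linearized polynomials with few terms and many roots give cyclic subspace codes \cite{BEGR}. They decide whether certain rank-metric codes are optimal \cite{CMPZh}, and they govern the differential uniformity of $x^{2^t-1}$ \cite{BCC}. They have also been proposed as a tool for the elliptic curve discrete logarithm problem over extensions of prime degree \cite{HKPYY,EP}.

Let $q$ be a power of a prime $p$, let $K=\F_{q^n}$, and fix a generator $\sigma$ of $\mathrm{Gal}(K/\F_q)$. For $d\ge3$ and $a,b\in K$, consider the $\F_q$-linear map
$$T(x)=\sigma^d(x)-b\sigma(x)-ax$$
on $K$. Its kernel has dimension at most $d$, and at most $d-1$ if $a=0$. The binomial case $b=0$ is classical. We call $(d,n)$ \emph{admissible} if $\dim\ker T=d$ for some $a,b\in K$ with $b\ne0$. For $\sigma(x)=x^q$, this says that $x^{q^d}-bx^q-ax$ has $q^d$ distinct roots in $K$.

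In 2019, Csajb\'ok \emph{et al.} \cite{CMPZu} and McGuire and Sheekey \cite{MS} characterized linearized polynomials with maximum kernel by a product of companion matrices. With this tool, McGuire and Mueller \cite{MM} proved for $\sigma(x)=x^q$ that no $n\le d(d-1)$ is admissible, and that $n=d^2-d+1$ is admissible exactly when $d-1$ is a power of $p$. In 2020, the case $d=3$ was studied in the language of rank-metric codes \cite{CMPZh}. In 2022, Santonastaso and Zullo \cite{SZ} allowed any $\sigma$, wrote down the equations that $a$ and $b$ must satisfy, gave further examples, and examined $d=3,4$. These equations are overdetermined. To our knowledge, no criterion for their solvability was known for general $d$ and $n$.

In this paper, we give such a criterion. Write
$$n=d(d-1)+e=rd-f,\qquad 1\le f\le d,$$
and let $\rho_\alpha\in\{0,\dots,d-1\}$ be the residue of $\alpha f$ modulo $d$. The \emph{carry condition} is
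\begin{equation}\tag{C}
p\ \Big|\ \binom{\alpha+f-1-\lfloor\alpha f/d\rfloor}{\alpha}\quad\mbox{whenever } 1\le\alpha\le d-1\mbox{ and }(d-1)\rho_\alpha>\alpha e.
\end{equation}
By Kummer's theorem, the divisibility means that adding $\alpha$ and $f-1-\lfloor\alpha f/d\rfloor$ in base $p$ produces a carry. We prove that $e>0$ and (C) are always necessary for admissibility, and that they are sufficient when $\gcd(n,d(d-1))=1$. Without the coprimality assumption, we decide admissibility for all $n\le d^2$, for all $n>2d(d-1)$, and, when $p\ge d$, for all $n$ divisible by neither $d$ nor $d-1$.

The proof attaches a plane curve to $T$, which replaces the equations for $a,b$ by linear equations over $\F_q$. Spectral curves of periodic difference operators go back to van Moerbeke and Mumford \cite{vMM}. To recover $T$ from its curve, we adapt Drinfeld's Frobenius-twisted version of this correspondence and his vanishing lemma \cite{Dr,Mu}. Linear systems of the kind we meet also occur for blown-up toric surfaces \cite{GK}.

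Section \ref{pre} collects the background. Section \ref{gen} establishes the correspondence and the criterion. Section \ref{spe} treats special values of $n$, and Section \ref{con} states what remains open.

\section{Preliminaries}\label{pre}

\subsection{The Monodromy Matrix}

Let $s,w$ be variables fixed by $\sigma$. Let $C(s)$ be the matrix indexed by $0,\dots,d-1$ with
$$C_{i,i+1}=1\quad(0\le i\le d-2),\qquad C_{d-1,0}=as,\qquad C_{d-1,1}=bs,$$
and all other entries zero. Put
$$M(s)=\sigma^{n-1}(C(s))\cdots\sigma(C(s))\,C(s),\qquad Q_T(s,w)=\det(I-wM(s)).$$

\begin{proposition}[\cite{CMPZu,MS}]\label{mono}
If $a\ne0$, then $\dim_{\F_q}\ker T=\dim_K\ker(M(1)-I)$.
\end{proposition}

Indeed, $x\mapsto(\sigma^i x)_{0\le i<d}$ identifies $\ker T$ with the fixed space of the semilinear map $C(1)^{-1}\sigma$. The $n$-th power of this map is $M(1)^{-1}$, so Galois descent applies.

\subsection{Curves with a Triangular Newton Polygon}

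Attach the lattice point $(j,t)$ to the monomial $w^js^t$. Let $\Delta$ be the triangle with vertices $(0,0)$, $(d,n)$ and $(d-1,n)$. We say that $Q\in\F_q[s,w]$ has \emph{type $\Delta$} if its constant term is $1$ and its Newton polygon is $\Delta$. Put
$$g_1=\gcd(n,d),\quad g_2=\gcd(n,d-1),\quad u_1=s^{n/g_1}w^{d/g_1},\quad u_2=s^{n/g_2}w^{(d-1)/g_2}.$$
The terms of $Q$ on the two edges through the origin add up to $A(u_1)$ and $B(u_2)$, where the \emph{edge polynomials} $A$ and $B$ have degrees $g_1$ and $g_2$. The \emph{multiplicity} of $Q$ will always mean its multiplicity at $(s,w)=(1,1)$.

\begin{proposition}[\cite{Gao,Da,Be}]\label{toric}
Let $Q$ have type $\Delta$ and multiplicity $m$.

1) $Q$ is absolutely irreducible.

2) $m(m-1)/2$ is at most the number of interior lattice points of $\Delta$.

3) Suppose that $A$ and $B$ are separable. On the smooth projective model $X$ of $Q=0$,
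$$\dv s=\frac d{g_1}D_1-\frac{d-1}{g_2}D_2-O_3,\qquad \dv w=-\frac n{g_1}D_1+\frac n{g_2}D_2 .$$
Here $D_1$ is a sum of $g_1$ geometric points, which $u_1$ maps bijectively to the roots of $A$. The same holds for $D_2$, $g_2$, $u_2$ and $B$. The point $O_3$ is $\F_q$-rational, and $D_1,D_2,O_3$ are disjoint.
\end{proposition}

Part 1) holds because the third edge of $\Delta$ has lattice length one, so that $\Delta$ is integrally indecomposable. The number of interior points is the arithmetic genus of the closure of the curve in the toric surface of $\Delta$, which gives 2). In 3), this closure meets the toric boundary transversally, and the orders of $w$ and $s$ are given by the primitive inner normals of the edges.

\begin{proposition}[Lang \cite{La}]\label{lang}
Let $J$ be an abelian variety over $\F_q$. If $x\in J(K)$ and $\sum_{l=0}^{n-1}\sigma^lx=0$, then $x=\sigma y-y$ for some $y\in J(K)$.
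\end{proposition}

\section{The General Case}\label{gen}

\subsection{From Trinomials to Curves}

\begin{lemma}\label{forward}
Let $ab\ne0$. Then $Q_T$ has type $\Delta$ and multiplicity at least $\dim\ker T$. Its edge polynomials are
$$A(u)=\prod_{l=0}^{g_1-1}(1-\sigma^l(\xi)u),\qquad B(u)=\prod_{l=0}^{g_2-1}(1-\sigma^l(\eta)u),$$
where $\xi$ is the norm of $a$ to $\F_{q^{g_1}}$ and $\eta$ is the norm of $b$ to $\F_{q^{g_2}}$. In particular, each is a constant times a power of an irreducible polynomial over $\F_q$.
\end{lemma}
{\bf Proof. }Since $\sigma(M)C=CM$, the coefficients of $Q_T$ lie in $\F_q$. By Proposition \ref{mono}, the matrix $I-wM(s)$ has corank $\dim\ker T$ at $(1,1)$. Its determinant vanishes there to at least this order.

Regard $C(s)$ as a weighted directed graph. The entry $M_{i,i'}$ is a sum over walks of length $n$ from $i$ to $i'$. If such a walk uses the edge $d-1\to0$ exactly $x$ times and the edge $d-1\to1$ exactly $y$ times, then $i'=i+n-xd-y(d-1)$, and its weight is a constant times $s^{x+y}$. So each term of a principal $j\times j$ minor of $M$ has degree $t=x+y$ in $s$, where now $x,y$ are totals over $j$ walks and $jn=xd+y(d-1)$. Hence
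$$jn/d\le t\le jn/(d-1),$$
with equality on the left exactly when $y=0$, and on the right exactly when $x=0$. Also, $\det M$ is a constant times $s^n$. Thus the support of $Q_T$ lies in $\Delta$, and we obtain $A(u_1)$ and $B(u_2)$ by putting $b=0$ and $a=0$, respectively.

For $b=0$, $M$ is a monomial matrix whose permutation has $g_1$ cycles of length $d/g_1$. Following one cycle gives a walk of length $nd/g_1$ that uses the edge $d-1\to0$ at every $d$-th step. Modulo $n$, these steps fill one residue class modulo $g_1$, and different cycles give different classes. This proves the formula for $A$. For $a=0$, no edge enters the vertex $0$, and the same argument on the cycle $1\to\cdots\to d-1\to1$ gives $B$. Since $\xi\eta\neq0$, all three vertices of $\Delta$ occur in $Q_T$.\done

\begin{corollary}\label{bound}
If $ab\ne0$ and $m=\dim\ker T$, then $m(m-1)\le n+1-g_1-g_2\le n-1$.
\end{corollary}
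{\bf Proof. }By Pick's formula, $\Delta$ has $(n+1-g_1-g_2)/2$ interior lattice points. Apply Proposition \ref{toric} to $Q_T$.\done

\subsection{From Curves to Trinomials}

In the next two lemmas, $Q$ has type $\Delta$, and $A,B$ are irreducible over $\F_q$. Let $g$ be the genus of $X$. We work in the function field $K(X)$, on which $\sigma$ acts through the constants. Choose points $O_1$ of $D_1$ and $O_2$ of $D_2$. They are $K$-rational, and $D_i=\sum_{l<g_i}\sigma^lO_i$. For a divisor $E$, define $E_{i,j}$ for all $i,j\in\mathbb Z$ by
$$E_{0,0}=E,\qquad E_{i+1,j}=E_{i,j}-\sigma^iO_1,\qquad E_{i,j+1}=E_{i,j}+\sigma^jO_2 .$$
Let $L_{i,j}$ be the Riemann--Roch space of $E_{i,j}$ over $K$.

\begin{lemma}\label{vanish}
There are a divisor $E$ of degree $g$ and a function $\theta\in K(X)$ such that
$$\sigma E_{i,j}=E_{i+1,j+1}+\dv\theta,\qquad \prod_{l=0}^{n-1}\sigma^l\theta=w^{-1},\qquad \dim L_{i,j}=\max(0,j-i+1).$$
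Moreover, $L_{i,j}=L_{i,j-1}+L_{i+1,j}$ for $j>i$.
\end{lemma}
{\bf Proof. }We have $\sum_{l<n}\sigma^l(O_2-O_1)=\dv w$. Proposition \ref{lang}, applied to the Jacobian of $X$, gives $E$ and $\theta$ with $\sigma E=E-O_1+O_2+\dv\theta$. Adding a multiple of $O_3$ makes $\deg E=g$. The first formula follows. The function $w\prod_l\sigma^l\theta$ has trivial divisor and is fixed by $\sigma$, so it lies in $\F_q^*$. As the norm $K^*\to\F_q^*$ is onto, we can scale $\theta$ to make it $1$.

By the first formula, $\dim L_{i,j}=\varphi(j-i)$ for some function $\varphi$. Since $D_1$ and $D_2$ are disjoint, the subspaces $L_{i,j-1}$ and $L_{i+1,j}$ of $L_{i,j}$ meet in $L_{i+1,j-1}$. Hence $\varphi(k)\ge2\varphi(k-1)-\varphi(k-2)$. So the differences $\varphi(k)-\varphi(k-1)\in\{0,1\}$ are nondecreasing. By the Riemann--Roch theorem, $\varphi(k)=0$ for $k\ll0$ and $\varphi(k)=k+1$ for $k\gg0$. Therefore $\varphi(k)=\max(0,k+1)$. The last assertion follows by counting dimensions.\done

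\begin{lemma}\label{backward}
If $Q$ has multiplicity $m$, then $\dim\ker T\ge m$ for some $a,b\in K^*$.
\end{lemma}
{\bf Proof. }The semilinear map $\Phi(\psi)=\theta\,\sigma(\psi)$ sends $L_{i,j}$ onto $L_{i+1,j+1}$, and $\Phi^n$ is multiplication by $w^{-1}$. Take $0\neq\psi_0\in L_{0,0}$ and put $\psi_i=\Phi^i\psi_0$. By Lemma \ref{vanish} and induction, $\psi_i,\dots,\psi_j$ span $L_{i,j}$.

As $\sigma^{d-1}O_2=O_2$, we have $E_{d,d}+\dv s=E+O_2-O_3\le E_{0,1}$. So $\psi_d/s\in L_{0,1}$, that is,
\begin{equation}\label{rec}
\psi_d=s(b\psi_1+a\psi_0)\qquad\mbox{for some }a,b\in K.
\end{equation}
If $b=0$, applying powers of $\Phi$ to (\ref{rec}) shows that $w^{-d}=\psi_{nd}/\psi_0$ is a constant times $s^n$. If $a=0$, the same holds for $w^{-(d-1)}$. Both are impossible, since at $O_3$ the function $s$ has a pole and $w$ is a unit. Thus $ab\ne0$.

Let $Z$ be the greatest common divisor of the zero divisors of $s-1$ and $w-1$. It is fixed by $\sigma$ and avoids $D_1$ and $D_2$. Its degree is the sum of the multiplicities of the branches at $(1,1)$, which is $m$. Let $V$ be the space of functions $\psi$ with $\dv\psi+E\ge0$ at the points of $Z$, modulo those with $\dv\psi+E\ge Z$ at these points. Then $\dim_KV=m$, the map $\Phi$ acts on $V$, and $s,w$ act as the identity. Hence $\Phi^n=1$ on $V$, and $V$ has a basis $v_1,\dots,v_m$ fixed by $\Phi$.

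Write $\psi_0=\sum_lx_lv_l$ in $V$. Then $\psi_i=\sum_l\sigma^i(x_l)v_l$, and (\ref{rec}) gives $T(x_l)=0$. For large $N$ the map $L_{-N,N}\to V$ is onto by the Riemann--Roch theorem, so the $\psi_i$ span $V$. An $\F_q$-linear relation among the $x_l$ would put all $\psi_i$ in a hyperplane. So the $x_l$ are independent.\done

Lemmas \ref{forward} and \ref{backward} give the following correspondence.

\begin{theorem}\label{dict}
If $\gcd(n,d(d-1))=1$, then the largest value of $\dim\ker T$ with $a,b\in K^*$ equals the largest multiplicity of a polynomial of type $\Delta$. In particular, it does not depend on $\sigma$.
\end{theorem}

\subsection{Polynomials of Multiplicity $d$}

Assume that $e>0$. Then $r\geq d$ and $\ell:=n-r(d-1)=r-f$ is positive. For $0\le\alpha\le d-1$, consider the real interval
$$I_\alpha=\Big[\alpha-\frac{\alpha\ell}{d-1},\ \frac{\alpha f}d\Big]=\alpha I_1,\qquad\mbox{of length }\frac{\alpha e}{d(d-1)}.$$
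It contains no integer exactly when $(d-1)\rho_\alpha>\alpha e$.

\begin{lemma}\label{linear}
The polynomials $Q$ with constant term $1$, support in $\Delta$ and multiplicity at least $d$ correspond bijectively to the solutions of
\begin{equation}\label{cong}
\sum_{\alpha=0}^{d-1}(1-s)^\alpha h_\alpha\equiv s^{-f}\pmod{(1-s)^d},
\end{equation}
where $h_0=1$ and $h_\alpha$ is an $\F_q$-linear combination of the $s^{-i}$ with $i\in I_\alpha\cap\mathbb Z$. The coefficient of $s^nw^d$ in $Q$ is $(-1)^d$. For $1\le\alpha\le d-1$:

1) if the right endpoint $i$ of $I_\alpha$ is an integer, the coefficient of $u^{\alpha g_1/d}$ in $A$ is $(-1)^\alpha$ times that of $s^{-i}$ in $h_\alpha$;

2) if the left endpoint $i$ of $I_\alpha$ is an integer, the coefficient of $u^{\alpha g_2/(d-1)}$ in $B$ is that of $s^{-i}$ in $h_\alpha$.
\end{lemma}
{\bf Proof. }There are unique Laurent polynomials $c_j,H_\alpha$ in $s$ with
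$$Q(s,s^{-r}w)=\sum_{j=0}^dc_jw^j=\sum_{\alpha=0}^dH_\alpha w^\alpha(1-w)^{d-\alpha}.$$
Let $W_j$ be the span of the $s^t$ with $-jf/d\le t\le j\ell/(d-1)$. The support condition says that $c_j\in W_j$ for $j<d$ and $c_d\in\F_qs^{-f}$. The spaces $W_j$ increase with $j$, and $c_j-H_j$ is a linear combination of $H_0,\dots,H_{j-1}$. So the support condition is equivalent to
$$H_\alpha\in W_\alpha\ \ (\alpha<d),\qquad \sum_{\alpha=0}^d(-1)^\alpha H_\alpha=\gamma s^{-f}\ \ \mbox{for some }\gamma\in\F_q.$$
Dividing by $w^d$ and using the local coordinates $s-1$ and $w^{-1}-1$, we see that the multiplicity is at least $d$ exactly when $H_\alpha=(s-1)^\alpha h_\alpha$ with Laurent polynomials $h_\alpha$. Then $H_\alpha\in W_\alpha$ is the stated restriction on $h_\alpha$, and $s=1$ gives $\gamma=h_0=1$. A suitable $h_d$ exists, and is unique, exactly when (\ref{cong}) holds.

Finally, $f,\ell>0$. So the extreme exponents $-\alpha f/d$ and $\alpha\ell/(d-1)$ do not occur in $W_{\alpha-1}$, and $c_\alpha$ and $H_\alpha$ have the same coefficients there. This gives 1) and 2).\done

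\begin{lemma}\label{carry}
Congruence (\ref{cong}) is solvable if and only if (C) holds. In that case, some solution gives a polynomial of type $\Delta$.
\end{lemma}
{\bf Proof. }Put $S_\alpha=\sum_{\beta<\alpha}(1-s)^\beta h_\beta\in W_{\alpha-1}$. Then (\ref{cong}) holds exactly when $S_\alpha\equiv s^{-f}\pmod{(1-s)^\alpha}$ for all $\alpha\le d$. This is true for $\alpha=1$. Suppose that it has been achieved for some $\alpha\le d-1$.

The next congruence prescribes only the value $h_\alpha(1)$, so it can be met if $I_\alpha$ contains an integer. Otherwise $h_\alpha=0$, and $i=\lfloor\alpha f/d\rfloor$ satisfies $i+\alpha\ell/(d-1)<\alpha$. Hence $s^iS_\alpha$ is a polynomial of degree less than $\alpha$. It must be the sum of the first $\alpha$ terms of
\begin{equation}\label{taylor}
s^{i-f}=\sum_{k\ge0}\binom{k+f-1-i}{k}(1-s)^k.
\end{equation}
Whatever the earlier choices were, the next congruence therefore holds exactly when the coefficient with $k=\alpha$ is divisible by $p$. This proves the first claim.

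For type $\Delta$, the coefficient of $h_{d-1}$ at the left endpoint $d-1-\ell$ of $I_{d-1}$ must be nonzero. We can arrange this if $I_{d-1}$ contains another integer. If it does not, then $d-1-\ell=\lfloor(d-1)f/d\rfloor=f-1$. Were $h_{d-1}=0$, then $s^{f-1}S_d$ would be a polynomial of degree at most $d-2$ congruent to $s^{-1}=\sum_k(1-s)^k$ modulo $(1-s)^d$. No such polynomial exists.\done

We can now prove the main result.

\begin{theorem}\label{main}
If $(d,n)$ is admissible, then $n>d(d-1)$ and (C) holds. If $\gcd(n,d(d-1))=1$, these two conditions are also sufficient.
\end{theorem}
{\bf Proof. }Necessity follows from Corollary \ref{bound} and Lemmas \ref{forward}, \ref{linear} and \ref{carry}. Conversely, Lemma \ref{carry} provides a polynomial of type $\Delta$ and multiplicity at least $d$. If $g_1=g_2=1$, its edge polynomials are linear, and Lemma \ref{backward} applies.\done

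A prime $n>d(d-1)$ is coprime to $d(d-1)$, so Theorem \ref{main} decides every prime $n$.

\begin{example}
Let $d=5$ and $\gcd(n,20)=1$. Then $n=21$ and $n=31$ are admissible exactly for $p=2$, and $n=27$ exactly for $p=3$. For $n=23$, condition (C) requires $p\mid\binom21$ and $p\mid\binom32$, so this $n$ is never admissible. The values $n=29$ and $n\ge33$ are admissible for every $q$.
\end{example}

\section{Some Special Cases}\label{spe}

From now on, $n$ need not be coprime to $d(d-1)$, so the edge polynomials matter.

\subsection{The Case of $e=xd+y(d-1)$}

\begin{theorem}\label{large}
If $e=xd+y(d-1)$ with integers $x,y\ge1$, then $(d,n)$ is admissible for every $q$. This includes all $n>2d(d-1)$.
\end{theorem}
{\bf Proof. }Since $e\equiv-f\pmod d$, the integer solutions of $e=xd+y(d-1)$ are given by $y=f-id$ with $i\in\mathbb Z$. Here $x,y\ge0$ means that $i\in I_1$, and $x,y\ge1$ means that $i$ is interior to $I_1$. Such an $i$ exists if $n>2d(d-1)$, because $I_1$ then has length greater than $1$. Under our hypothesis, $\alpha i$ is interior to $I_\alpha$ for every $\alpha\ge1$.

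There are $1+q+\dots+q^{g_1-1}$ elements of $\F_{q^{g_1}}$ of any given nonzero norm, which is more than the proper subfields over $\F_q$ contain. So there is an irreducible $A$ of degree $g_1$ with constant term $1$ and leading coefficient $(-1)^d$. Take any irreducible $B$ of degree $g_2$ with constant term $1$. Now choose $h_1,\dots,h_{d-1}$ in turn. At the integer endpoints of $I_\alpha$, use the coefficients that Lemma \ref{linear} requires for $A$ and $B$. Use the coefficient of $s^{-\alpha i}$ to give $h_\alpha(1)$ the value required by (\ref{cong}). Lemma \ref{backward} applies to the resulting $Q$.\done

\begin{corollary}\label{bigp}
Let $p\ge d$, and let $n$ be divisible by neither $d$ nor $d-1$. Then $(d,n)$ is admissible if and only if $n-d(d-1)$ is a nonnegative integer combination of $d$ and $d-1$.
\end{corollary}
{\bf Proof. }In such a combination both coefficients are positive, so Theorem \ref{large} applies. Conversely, let $(d,n)$ be admissible. As $1\le f<d\le p$, we have $p\nmid\binom f1$. So (C) with $\alpha=1$ forces $I_1$ to contain an integer, which gives the combination.\done

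\subsection{The Cases of $n=d^2-1$ and $n=d^2$}

\begin{theorem}\label{square}
1) The pair $(d,d^2-1)$ is admissible if and only if $d$ is a power of $p$, or $d$ is a prime and $q$ is a primitive root modulo $d$.

2) The pair $(d,d^2)$ is admissible if and only if some polynomial $z^d+\beta z+\gamma$ with $\beta\ne0$ is irreducible over $\F_q$.
\end{theorem}
{\bf Proof. }1) Here $f=1$, $g_1=1$ and $I_\alpha\cap\mathbb Z=\{0\}$. The only solution of (\ref{cong}) has all $h_\alpha=1$, so $B=1+u+\dots+u^{d-1}$. If $p\nmid d$, then $B$ is separable. By Lemmas \ref{forward} and \ref{backward}, admissibility is then equivalent to the irreducibility of $B$, which is the second alternative.

If $p\mid d$, then $B(1)=0$. So Lemma \ref{forward} requires $B=(u-1)^{d-1}$, and $d$ must be a power of $p$. In that case $z^d+z-1$ is separable, and its roots are nonzero and satisfy $z^{d^2}=z$. Hence $T=\sigma^d+\sigma-1$ has $M(1)=C(1)^n=I$.

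2) Here $f=d$, $\ell=1$ and $g_2=1$. The only integer in $I_\alpha$ is $\alpha$, except that $I_{d-1}$ also contains $d-2$. From $s^{-d}=(1+(1-s)/s)^d$, the solutions of (\ref{cong}) are
$$h_\alpha=\binom d\alpha s^{-\alpha}\quad(\alpha\le d-2),\qquad h_{d-1}=s^{1-d}\big(d+(-1)^{d-1}c(1-s)\big),\quad c\in\F_q.$$
Type $\Delta$ means $c\ne0$. We get $A=(1-u)^d+cu^{d-1}$, and the substitution $u=1/(z+1)$ turns $A$ into $G=z^d+cz+c$.

Since $dG-zG'=c((d-1)z+d)$, the degree of $\gcd(G,G')$ is at most $1<d/2$. So $G$ is not a proper power. By Lemmas \ref{forward} and \ref{backward}, admissibility is equivalent to the irreducibility of $G$ for some $c\ne0$. Any $z^d+\beta z+\gamma$ with $\beta\gamma\neq0$ takes the form of $G$ after scaling $z$ by $\gamma/\beta$.\done

\subsection{The Case of $n<d^2-1$}

By Theorem \ref{main}, we may assume that $n=d^2-f$ with $2\le f\le d-1$. Put
$$\lambda=\frac df,\qquad \mu=\frac{d-1}{f-1}=\lambda+\frac{\lambda-1}{f-1}.$$
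Then $I_\alpha=[\alpha/\mu,\alpha/\lambda]$ has length less than $1$, so (\ref{cong}) has at most one solution. Condition (C) reads as follows: if $1\le\alpha<d$ and $t=\lfloor\alpha/\lambda\rfloor$, and if $\alpha$ and $f-1-t$ add without carry, then $t\lambda\le\alpha\le t\mu$.

\begin{lemma}\label{digits}
If (C) holds, then there is a power $P>1$ of $p$ such that $f$ is a power of $P$, and $d=(Pf-1)/(P-1)$ or $d=Pf$.
\end{lemma}
{\bf Proof. }Start with $\alpha_0=t_0=0$. Let $\pi_i$ be the largest power of $p$ dividing $f-t_i$, and put
$$\alpha_{i+1}=\alpha_i+\pi_i,\qquad t_{i+1}=\lfloor\alpha_{i+1}/\lambda\rfloor,\qquad \delta_i=t_{i+1}-t_i .$$
Stop at the first $k\ge1$ with $t_k=f-1$ or $t_k=t_{k-1}$. We show by induction that, for $0\le i<k$,
\begin{equation}\label{ind}
\delta_i\le\pi_i-1,\qquad t_{i+1}\lambda\le\alpha_{i+1}\le t_{i+1}\mu .
\end{equation}
From $\alpha_i\le t_i\mu$ and $t_i\le f-2$, we get $\alpha_i/\lambda<t_i+1-1/\lambda$. Hence $\alpha_{i+1}/\lambda<t_i+\pi_i\le f$. This gives the first inequality, and also $\alpha_{i+1}<d$.

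For $j<i$ we have $0<\delta_j<\pi_j$, so $\pi_{j+1}$ is the largest power of $p$ dividing $\delta_j$. Thus
\begin{equation}\label{step}
\pi_{j+1}\le\delta_j\le\pi_j-\pi_{j+1}.
\end{equation}
So the $\pi_j$ are distinct, and $t_{i+1}-t_j\le\pi_j-1$ for all $j\le i$. The number $f-1-t_j$ has all digits $p-1$ below the place $\pi_j$, and a digit at most $p-2$ at that place. Subtracting $t_{i+1}-t_j$ does not change the latter digit. Therefore $\alpha_{i+1}=\pi_0+\dots+\pi_i$ and $f-1-t_{i+1}$ add without carry, and (C) completes the proof of (\ref{ind}).

In particular, $1\le t_1<\pi_0$. Put $P=\pi_0/\pi_1>1$.

1) Suppose that $t_k=f-1$. Since $t_k\le\pi_0-1$, we have $f=\pi_0$, and all the upper bounds on the $\delta_j$ are attained. So $t_1=f-\pi_1$, and (\ref{ind}) gives $\lambda\le P/(P-1)\le\mu$. This means that $Pf-1\le d(P-1)\le Pf$. If $d(P-1)=Pf$, then $P=2$ and $d=2f$. Otherwise $d=(Pf-1)/(P-1)$, and $P-1\mid Pf-1$ shows that $f$ is a power of $P$.

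2) Suppose that $t_k=t_{k-1}=t$. Then $k\ge2$. Using (\ref{ind}) for $\alpha_{k-1}$ and $\alpha_k$, and then (\ref{step}), we obtain
$$1\le\pi_{k-1}\le t(\mu-\lambda)=\frac{t(\lambda-1)}{f-1}\le\frac{\alpha_{k-1}-t}{f-1}\le\frac{\pi_0-\pi_{k-1}}{f-1}\le1 .$$
So equality holds throughout. Thus $f=\pi_0$, $t\lambda=\alpha_{k-1}$, $t_1=\pi_1$, and $t=\pi_1+\dots+\pi_{k-1}\equiv1\pmod p$. From $td=f\alpha_{k-1}$ we get $f\mid d$. By (\ref{ind}), $\lambda\le P\le\mu$, so $Pf-P<d\le Pf$. As $P\le f$, this forces $d=Pf$. Finally, $t(P-1)=f-1$ shows that $f$ is a power of $P$.\done

Write $P=p^\nu$ and $f=P^\kappa$, and put
$$m_i=\frac{P^i-1}{P-1},\qquad R(u)=\sum_{i=0}^\kappa u^{m_i}\in\F_p[u].$$

\begin{lemma}\label{edges}
1) If $d=(Pf-1)/(P-1)$, then (\ref{cong}) is solvable, $g_1=1$, and $B$ is the reciprocal polynomial of $R$.

2) If $d=Pf$ and (\ref{cong}) is solvable, then $\pm A$ is the reciprocal polynomial of $1-uR^{P-1}$.

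3) Both $R$ and $1-uR^{P-1}$ are separable, and their roots lie in $\F_{P^{\kappa+1}}$.
\end{lemma}
{\bf Proof. }1) Here $d=Pm_\kappa+1$, $g_1=1$ and $g_2=m_\kappa$. Put $v=(1-s)^Ps^{1-P}$. Raising $s^{-P}=1+vs^{-1}$ to the powers $P^i$ and iterating gives
$$s^{-f}=\sum_{i=1}^\kappa v^{m_\kappa-m_i}+v^{m_\kappa}s^{-1}\equiv\sum_{i=0}^\kappa v^{m_\kappa-m_i}\pmod{(1-s)^d}.$$
The left endpoint of $I_{Pj}$ is $(P-1)j$, so this is a solution of (\ref{cong}). Lemma \ref{linear} gives $B=\sum_iu^{m_\kappa-m_i}$.

2) Here $g_1=f$. Let $\alpha=Pi<d$. The only integer in $I_\alpha$ is its right endpoint $i$. So $s^iS_{\alpha+1}$ is a polynomial of degree at most $\alpha$, and it is the sum of the terms of (\ref{taylor}) with $k\le\alpha$. Its value at $s=0$ is the coefficient of $s^{-i}$ in $h_\alpha$. With $j=f-i$, this value is
$$\binom{\alpha+f-i}{\alpha}=\binom{d-(P-1)j}{j}\equiv\binom{-(P-1)j}{j}=(-1)^j\binom{Pj-1}{j}\pmod p,$$
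because $d$ is a power of $p$ larger than $j$. By Lemma \ref{linear}, the reciprocal of $A$ is $\pm\sum_{j\le f}\binom{Pj-1}ju^j$.

Let $\mathcal B\in\mathbb Z[[u]]$ satisfy $\mathcal B=1+u\mathcal B^P$. By \cite[(5.61)]{GKP},
$$\sum_{j\ge0}\binom{Pj-1}ju^j=\frac{\mathcal B^{-1}}{1-P+P\mathcal B^{-1}}\equiv\mathcal B^{-1}=1-u\mathcal B^{P-1}\pmod p.$$
Modulo $p$ we have $\mathcal B\equiv\sum_{i\ge0}u^{m_i}$, which agrees with $R$ up to degree $f$. As $uR^{P-1}$ has degree $f$, the claim follows.

3) Let $\Lambda=z+z^P+\dots+z^{P^\kappa}$. The substitution $u=z^{P-1}$ turns the two polynomials into $\Lambda/z$ and $1-\Lambda^{P-1}$. Both divide $\Lambda^P-\Lambda=z^{P^{\kappa+1}}-z$.\done

\begin{theorem}\label{small}
Let $n<d^2-1$. Then $(d,n)$ is admissible if and only if one of the following holds:

1) $n=d^2-d+1$, and $d-1$ is a power of $p$;

2) $q=2^h$ with $3\nmid h$, and $(d,n)=(7,45)$ or $(73,5265)$;

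3) $q=2^h$ with $h$ odd, and $(d,n)=(4,14)$ or $(16,252)$.
\end{theorem}
{\bf Proof. }By Theorem \ref{main}, only the two families of Lemma \ref{digits} can occur. If such a pair is admissible, the separable edge polynomial of Lemma \ref{edges} is irreducible over $\F_q$ by Lemma \ref{forward}. It is then irreducible over $\F_p$, so its degree divides $\nu(\kappa+1)$.

Let $d=(Pf-1)/(P-1)$. By Lemma \ref{backward}, the irreducibility of $R$ over $\F_q$ is also sufficient. If $\kappa=1$, then $R$ is linear, and we get case 1). If $\kappa\ge3$, then
$$m_\kappa>2^{\nu(\kappa-1)}\ge2\nu(\kappa-1)\ge\nu(\kappa+1),$$
which is excluded. If $\kappa=2$, then $p^\nu+1$ must divide $3\nu$, so $P=2$ or $8$. The roots of $R=1+u+u^{P+1}$ lie in $\F_{P^3}$, whose only maximal subfield is $\F_P$. A root in $\F_P$ would satisfy $u^2+u+1=0$, which is impossible. So $R$ is irreducible over $\F_2$, of degree $3$ or $9$. It remains irreducible over $\F_{2^h}$ exactly when $3\nmid h$. This is case 2).

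Let $d=Pf$. Then $P^\kappa$ must divide $\nu(\kappa+1)$, while $P^\kappa\ge2^{\nu\kappa}\ge2\nu\kappa\ge\nu(\kappa+1)$. Hence $\kappa=1$ and $P=2$ or $4$, so that $(d,n)=(P^2,P(P^3-1))$. As $A\in\F_2[u]$ has degree $P$ and is irreducible over $\F_{2^h}$, the exponent $h$ is odd.

Conversely, let $h$ be odd and $P\in\{2,4\}$. Take $b=1$, and let $a\in\F_{q^P}$ be a root of the irreducible polynomial $z^P+z+1$. Let $M_0$ be the matrix $M(1)$ formed over $\F_{q^P}$ instead of $K$. The corresponding triangle has only one lattice point off the edge of $A$, namely the vertex $(P^2-1,P)$. So Lemma \ref{forward} gives
$$\det(I-wM_0)=1+w^{P^2-P}+w^{P^2-1}+w^{P^2}.$$
The characteristic polynomial of $M_0$ is therefore $z^{P^2}+z^P+z+1$. It is separable, with all roots in $\F_{P^3}^*$. Hence $M(1)=M_0^{P^3-1}=I$, and $\dim\ker T=d$ by Proposition \ref{mono}.\done

Case 1) is due to McGuire and Mueller \cite{MM}; see also \cite{SZ}.

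\begin{example}
Let $q=2$, $d=7$, $a=1$ and $b^3=b+1$. Over $\F_8$, Lemma \ref{forward} gives
$$Q_T(1,w)=1+w^4+w^6+w^7=(1+w)(1+w+w^2)(1+w^3+w^4),$$
a divisor of $w^{15}-1$. So $x^{128}+bx^2+x$ has all its roots in $\F_{2^{45}}$, in agreement with Theorem \ref{small}.
\end{example}

\section{Concluding Remarks}\label{con}

We have decided when a trinomial $\sigma^d-b\sigma-a$ with $b\ne0$ can have a kernel of dimension $d$ in $\F_{q^n}$, for all $n$ coprime to $d(d-1)$, all $n\le d^2$ and all $n>2d(d-1)$.

For each $d$, finitely many values of $n$ remain: those with $d^2<n\le2d(d-1)$ and $\gcd(n,d(d-1))>1$ that satisfy (C) and are not covered by Theorem \ref{large}. For these we have only the necessary condition of Lemma \ref{forward} and the sufficient condition of Lemma \ref{backward}. A criterion as simple as (C) should not be expected without the coprimality assumption. By Theorem \ref{square}, the case $q=2$, $n=d^2$ is already equivalent to the irreducibility of $z^d+z+1$ over $\F_2$.

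\end{document}
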